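# A direct proof of the generation theorem for minimal bricks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Norine and Thomas proved that every minimal brick other than the Petersen graph can be built from $K_4$ or the prism by strict extensions. Their proof depends on their splitter theorem for bricks. We give a direct proof by alternating paths, using neither that theorem nor the thin edge theorem.

## 1. Introduction

Graphs are finite and simple unless stated otherwise. A graph is *bicritical* if deleting any two vertices leaves a graph with a perfect matching. A *brick* is a 3-connected bicritical graph. It is *minimal* if deleting any edge leaves a graph that is not a brick.

A subgraph $J$ of $G$ is *central* if $G-V(J)$ has a perfect matching. To *bicontract* a vertex of degree two is to contract both its edges and simplify. We write $H\hookrightarrow G$, and call $H$ a *matching minor* of $G$, if $H$ is isomorphic to a graph obtained from a central subgraph of $G$ by bicontractions. This relation is transitive. The Petersen graph is denoted by $\Pi$.

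We prove the main theorem of Norine and Thomas [8, Theorem 3.2] and the more general theorem behind it [8, Theorem 3.1]. Strict extensions are defined below.

**Theorem A.** *Every minimal brick other than $\Pi$ can be obtained from $K_4$ or the prism by strict extensions, in such a way that all intermediate graphs are minimal bricks other than $\Pi$.*

**Theorem B.** *Let $G\ne\Pi$ be a brick, and let $H\hookrightarrow G$ be 3-connected with $|V(H)|<|V(G)|$. Then some strict extension of $H$ is a matching minor of $G$.*

### Previous work and what is new

In [8], Theorem B is deduced by a case analysis from the splitter theorem of [9]. That theorem is the subject of a 49-page paper and involves eight exceptional infinite families. The other known approach to generating bricks is the thin edge theorem of de Carvalho, Lucchesi and Murty [3] (see also [7]), which builds on their proof of Lovász's conjecture on $b$-invariant edges. I know of no earlier proof of Theorem A that avoids these results.

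The proof given here is new, and the statements are not. Apart from elementary facts about 3-connectivity, it quotes three classical theorems, each once.

* **Tutte's theorem.** A graph $G$ has a perfect matching if and only if $\operatorname{odd}(G-S)\le |S|$ for every $S\subseteq V(G)$, where $\operatorname{odd}$ counts odd components.
* **The tight cut lemma** [4]. If $G$ is a brick, $|X|$ is odd and $3\le |X|\le |V(G)|-3$, then some perfect matching has more than one edge leaving $X$.
* **Lovász's theorem** [6]. Every brick has $K_4$ or the prism as a matching minor. This only starts the induction for Theorem A.

The idea is to embed $H$ in $G$, follow one alternating path, and examine only the last time it moves between subdivided edges. This replaces the splitter theorem, and no exceptional families arise. Sections 2–5 prove Theorem B. Section 6 deduces Theorem A, including the verification that $\Pi$ can be avoided as an intermediate graph, which is not written out in [8].

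### Strict extensions

To *bisplit* $v$ is to replace it by a path $v_1v_0v_2$ and divide its edges between $v_1$ and $v_2$, giving each at least two. The vertex $v_0$ is *inner*.

A *gadget of type $(u,p\mid v,q)$* is one of the following:

* a *bar*: two adjacent new vertices, one joined to $u,p$ and the other to $v,q$;
* a *square*: a 4-cycle of new vertices, joined in cyclic order to $u,v,p,q$.

The *strict extensions* of $H$ are as follows.

1. *Strict linear.* Bisplit $v$ and join $v_0$ to a vertex of $H-v$. Alternatively, bisplit twice in succession and join the two inner vertices.
2. *Pseudolinear.* Bisplit $u$, replace $u_1u_0u_2$ by a path $u_1smtu_2$, and add $st$ and $mw$. Here $w\in V(H)-u$ and $uw\notin E(H)$.
3. *Bilinear.* Bisplit $u$, replace an edge $vu_1$ by a path $vxyu_1$, and add $xu_0$ and $yw$. Here $u,v,w\in V(H)$ are distinct and $vw\notin E(H)$.
4. *Quasiquadratic and quasiquartic.* Choose $u\ne v$, $p\ne u$ and $q\ne v$ with $\{p,q\}\ne\{u,v\}$. Add a gadget of type $(u,p\mid v,q)$ and delete $uv$ if present. If the gadget is a square, also delete $pq$ if present.

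For squares, the conditions $p\ne u$ and $q\ne v$ are not printed in [8]. They are needed for the extension to be a brick and appear in [2]. Imposing them only strengthens both theorems.

## 2. Two lemmas on matchings

Paths are *even* or *odd* according to their length. We write $P^\circ$ for the set of interior vertices of a path $P$. A vertex set is *matchable* if it induces a graph with a perfect matching.

To *reduce* a vertex set $Z$ is to pass to a matching minor by deleting matchable subsets of $Z$, deleting edges with an end in $Z$, and bicontracting vertices of $Z$, never identifying two vertices outside $Z$. The named vertices outside $Z$ are *terminals*. Coinciding terminals are treated as separate copies.

A *fork* on three terminals is either a vertex joined to all three, or a triangle joined to them by a matching.

**Lemma 1.** *If $Z+t_i$ is matchable for $i=1,2,3$, then $Z$ reduces to a fork on $t_1,t_2,t_3$.*

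The chord argument below is known; I recall it from Bogdanov [1]. See also [5].

*Proof.* Choose perfect matchings $N_i$ of $Z+t_i$ with minimal union, and identify the terminals to one vertex $t$. By minimality, no component of the union is a cycle. Discard the components that are single edges. An edge in exactly two of the matchings lies between two edges of the third. So, after replacing odd paths by edges, we have a cubic multigraph partitioned into $N_1,N_2,N_3$.

This multigraph has no fourth perfect matching. Such a matching would share its edge at $t$ with some $N_i$ and could replace it, making the union smaller. Hence $N_1\cup N_2$ is a Hamilton cycle, with chords $N_3$. If it has two vertices, we have a one-vertex fork.

Otherwise every chord has its ends at even distance on the cycle, since any other chord extends by cycle edges to a fourth perfect matching. Take a chord spanning a shortest arc. The chord at the first interior vertex of this arc crosses it. Their four ends alternate in parity, so the two chords extend by cycle edges to a perfect matching. This must be $N_3$. Thus the multigraph is $K_4$ and the fork is a triangle. ∎

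**Lemma 2.** *Let $M$ be a perfect matching of $Z$, and let $y\in Z$. Suppose there are $M$-alternating paths through $Z$ from $y$ to terminals $z,a,q$, disjoint except at $y$, the first even and the others odd. Suppose also that $Z-y+p$ is matchable for a terminal $p$. Then for some $r\in\{p,a,q\}$, either*

1. *$Z$ reduces to a gadget of type $(z,r\mid a,q)$; or*
2. *for each $f\in\{a,q\}-\{r\}$, $Z$ reduces to a bar of type $(z,f\mid f,r)$ or $(z,r\mid f,z)$.*

*Proof.* Call the three paths *legs*. Choose $y$, $M$, the legs and a perfect matching $N$ of $Z-y+p$ so that together they use as few edges as possible. Let $Q$ be the path from $y$ to $p$ in $M\triangle N$.

Call a vertex on a leg even or odd according to its distance from $y$ along that leg. Shortening the $a$-leg to an edge can absorb all its odd vertices into $a$. The same holds for the $q$-leg.

Let $y_1$ be the first vertex of $Q$ after $y$ that is $p$ or lies on the $a$-leg or $q$-leg. Let $Z_0$ be the union of the interiors of the $z$-leg and $Q[y,y_1]$. Then $M$ matches $Z_0+y$, and switching along these two paths matches $Z_0+z$ and $Z_0+y_1$. So $Z_0$ can be reduced to a fork $X_0$ on $z,y,y_1$.

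Suppose $y_1$ is $p$ or is odd, and let $r$ be the terminal that equals or absorbs it. If $X_0$ is a vertex, we have (1). If it is a triangle, keep only the edge $yf$ of $ya,yq$ and bicontract $y$. This gives a bar $(z,f\mid f,r)$.

By symmetry, we may now assume that $y_1$ is an even vertex of the $a$-leg. Let $I$ be the part of that leg from $y$ to $y_1$. Let $y_2$ be the first vertex of $Q$ after $y_1$ that is $p$ or lies on a leg outside $I^\circ$. The set $Z_1=I^\circ\cup Q[y_1,y_2]^\circ$ is disjoint from $Z_0$. As before, it becomes matchable on adding any one of $y,y_1,y_2$.

We claim that $y_2$ is not even.

* Suppose $y_2$ is even and on the $a$-leg. The matchings of $Z_1+y$ and $Z_1+y_2$ give an even $y$–$y_2$ path through $Z_1$, with the rest of $Z_1$ matched. Reroute the leg along it. Match the vertices from $y_1$ to the predecessor of $y_2$ along the old leg. The old $M$-edge at $y_2$ is no longer used.
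* Suppose $y_2$ is even and on another leg. Take $y_2$ as the new centre. Its $a$-leg follows $Q$ back to $y_1$ and then the old $a$-leg. Its other legs lie in the union of the old $z$- and $q$-legs. Switch $N$ along $Q[y,y_2]$. The edge by which $Q$ enters $y_1$ is no longer used.

Both contradict minimality. So $y_2$ is $p$ or is odd. Reduce $Z_1$ to a fork $X_1$ on $y,y_1,y_2$.

If $y_2$ is on the $z$-leg, shorten that leg to $zy_2y$. Absorb into $a$ the vertex of $X_1$ adjacent to $y_1$. This gives a gadget $(z,a\mid a,q)$, which is a bar if $X_1$ is a vertex and a square otherwise.

In the remaining case let $r$ be the terminal that equals or absorbs $y_2$, and reduce $Z_0$ to $X_0$. If both forks are vertices, then $X_0y_1X_1y$ is a square as in (1). Otherwise we verify (2). The configuration is symmetric under exchanging $(y,q)$ with $(y_1,a)$, so take $f=a$ and delete $yq$.

* If $X_1$ is a triangle, delete the edge from $X_0$ to $y_1$. Absorb $y$ into $z$ along the even path through $X_0$, and bicontract $y_1$. This gives $(z,a\mid a,r)$.
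* If only $X_0$ is a triangle, absorb that same path into $z$, keeping its edge to $y_1$. This gives $(z,r\mid a,z)$. ∎

## 3. Models

Fix a 3-connected graph $H$. Call a graph *poor* if no strict extension of $H$ is a matching minor of it. Matching minors of poor graphs are poor.

We use the following form of the embeddings in [9]. A *branch vertex* of a graph has degree at least three. A *segment* is a path between branch vertices whose interior vertices have degree two. A *model* of $H$ in $G$ is a central subgraph $J$ that is the union of its segments, such that:

* the branch vertices and even segments form disjoint trees $T_v$, for $v\in V(H)$;
* the odd segments consist of one *link* from $T_v$ to $T_w$ for each $vw\in E(H)$.

A segment is *at $v$* if it has an end in $T_v$. Vertices at even distance along a segment from an end in $T_v$ get the *label* $\ell=v$. The remaining vertices of $J$ lie at odd positions on even segments and are called *pivots*. The statement $\ell(x)\ne v$ includes the case that $x$ is a pivot.

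Put $F=V(G)-V(J)$. An *ear* is an odd path with its ends in $J$ and no other vertex or edge in $J$, whose union with $J$ is central. We shorten ears and odd subpaths of segments to single edges without comment.

**Lifting.** A model in a matching minor of $G$ lifts to $G$. Undo each bicontraction, inserting the path of length two where it is needed and matching the two extra vertices otherwise. Even segments persist, and disjoint ears with central union lift too. Their ends keep their labels, and ends inside a link stay inside it in the same order. In particular, $H\hookrightarrow G$ gives a model.

**Shrinking.** Conversely, $J$ can be bicontracted to $H$. Two labelled vertices $p,q$ can be absorbed into their labels in this process unless they are *crossed*: they lie on a link in the order $T_u,p,q,T_b$, with $\ell(p)=b$ and $\ell(q)=u$. Keeping one pivot gives a bisplit of $H$, since each side of it in $T_v$ meets at least two links.

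We also use two ways of changing a model. Both preserve the tree structure and the parities.

**Moving a link.** The link $vw$ may be replaced by any odd path that meets the rest of $J$ only in its ends, labelled $v$ and $w$, provided the result is central. Among the retained vertices, the sets labelled $v$ and $w$ do not change.

**Rotation.** A *fork on a segment $P'$ at $v$* is either an interior vertex not labelled $v$, or a triangle on consecutive interior vertices $s,m,t$ with $\ell(m)=v$. Its *tip* is the single vertex or $m$, respectively.

Suppose the tip is adjacent to a vertex $y$ labelled $v$ in the interior of another segment $P$ at $v$. Let $z'$ and $z$ be the ends of $P'$ and $P$ on the route from the fork to $y$ through $T_v$. Remove the part of $P'$ between the fork and $z'$, and lead $P'$ through the fork to $y$ instead. For a triangle with $s$ nearer $z'$, use $tsmy$. We call this *rotating $P'$ onto $y$*.

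Now $y$ is a branch vertex, and $z'$ is the only old branch vertex to lose an edge. Consequently:

> **(R)** The path $P[z,y]$ lies in an even segment, unless $z=z'$ had degree three and its third segment was a link $vb$. In that case $P[z,y]$ lies in the new link $vb$. The removed path is then an ear from $z$ to a vertex of the rerouted $P'$, and that vertex is not labelled $b$.

In the next three lemmas, $J$ is a model in an arbitrary poor graph.

**Lemma 3.**

(a) *An ear from a pivot of $T_v$ to a vertex off its segment ends at a vertex labelled $v$.*

(b) *Let $P$ be a link from $z\in T_v$ to $a\in T_w$. Suppose that $J-P^\circ$, together with a gadget $(z,p\mid a,q)$ attached to it, is a central subgraph. If $\ell(p)\ne v$ and $\ell(q)\ne w$, then $\ell(p)=w$ and $\ell(q)=v$.*

*Proof.* (a) Otherwise shrink $J$, keeping the one or two pivots at the ends of the ear. This gives a strict linear extension.

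(b) Suppose the conclusion fails. If $p,q$ are labelled and not crossed, shrinking gives an extension of kind 4. So they are crossed, or one is a pivot.

First let the gadget be a bar, so that we may take $P=zxya$ with edges $xp$ and $yq$. If $p,q$ are crossed, the cycle $xyqp$ gives a quasiquartic extension. So by symmetry $q$ is a pivot. By (a), $q\in T_v$, and $p$ is either labelled or a pivot of $T_w$.

We may assume that $p$ has a label $u\notin\{v,w\}$. Indeed, if not, rotate the segment of $q$ onto $y$. By (a), $x$ does not become a pivot. So (R) gives a bar on a link $vb$ with $b\ne w$, attached to the same $p$ and $q$. Now (a) shows that $p$ is labelled, and its label $w$ is neither $v$ nor $b$.

Shrink everything except $x,y,q$. If $uw\notin E(H)$, the result is a bilinear extension. Otherwise move the link $uw$ to the edge $ux$. Then $y$ is no longer labelled $v$, and $qy$ contradicts (a).

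Now let the gadget be a square. Routing $P$ through all four of its vertices joins $q$ to a vertex labelled $v$ and $p$ to one labelled $w$. If $p,q$ are crossed, the bar case applied to their link gives a contradiction. So suppose, by symmetry, that $q$ is a pivot. By (a), $q\in T_v$ and $p$ is not a pivot of $T_v$. Routing $P$ through only two vertices of the square leaves an ear from $q$ to $p$, contrary to (a). ∎

**Lemma 4.** *Let $P$ be a segment at $v$, and let $g\in V(J)-V(P)$.*

(a) *If the tip of a triangle on $P$ has an ear to $g$, then either $\ell(g)=v$, or $P$ is a link $vw$ and $\ell(g)=w$.*

(b) *If $P$ is even and $(P^\circ\cup F)+g$ is matchable, then $\ell(g)=v$, and $g$ is not the tip of a fork on another segment at $v$.*

*Proof.* Let $smt$ be a triangle on an even segment. We first observe that its tip $m$ cannot be made a branch vertex by a rotation or by moving a link. Afterwards $s$ and $t$ would lie on different segments, neither would be labelled $v$, and at least one would still be a pivot. The edge $st$ would contradict Lemma 3(a).

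(a) If $P$ is a link with ends $z\in T_v$ and $a$, shorten it to get a bar $(z,a\mid a,g)$ and apply Lemma 3(b).

Let $P$ be even. By Lemma 3(a), $g$ is not a pivot outside $T_v$. It is not a pivot of $T_v$, since we could rotate its segment onto $m$. If $\ell(g)=u\ne v$, shrink everything except the triangle. Either $uv\notin E(H)$ and we have a pseudolinear extension, or we can move the link $uv$ to $um$. Both are impossible.

(b) By Lemma 1, reduce $P^\circ\cup F$ to a fork on $P$ whose tip is adjacent to $g$. Lemma 3(a) or part (a) gives $\ell(g)=v$. Suppose $g$ is the tip of a fork on $P'$, necessarily a triangle. If the fork on $P$ is a pivot, this contradicts (a) for $P'$. Otherwise rotating $P'$ onto its tip contradicts the observation. ∎

The next lemma interprets Lemma 2 on a link.

**Lemma 5.** *Let $P$ be a link from $z\in T_v$ to $a\in T_w$. Let $Z=P^\circ\cup F_0$, where $F_0$ is a union of edges of a perfect matching of $F$. Suppose the conclusion of Lemma 2 holds for $Z$, with $q,r\in V(J)-Z$, where $\ell(q)\ne w$ and either $r=q$ or $\ell(r)\ne v$.*

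*Then $\ell(q)=v$, and either $r=q$ or $\ell(r)=w$. Moreover, after reducing $Z$ and moving the link, one of the following holds:*

(α) *$q$ has an ear to a vertex labelled $w$;*

(β) *the link is $zxya$, where $y$ is adjacent to $q$, and $x$ is adjacent to a vertex labelled $w$.*

*Proof.* Consider outcome (1). If $r\ne q$, Lemma 3(b) gives both labels. A bar then gives (β), and a square gives an ear from $q$ to $r$. If $r=q$, Lemma 3(b) again forces $\ell(q)=v$, and the neighbour of $z$ in the gadget has an ear to $q$.

Consider outcome (2). If $r\notin\{a,q\}$, Lemma 3(b) applied to the bar for $f=a$ gives $\ell(r)=w$. So in all cases $r=q$ or $\ell(r)=w$.

If $r=q$, take $f=a$. The bar is $(z,a\mid a,q)$, giving (β), or $(z,q\mid a,z)$, giving (α). If $\ell(r)=w$, take $f=q$ and let the link end at $r$. The bar can be written as $(z,q\mid r,q)$ or $(z,q\mid r,z)$, giving (α). For each of these four bars, Lemma 3(b) forces $\ell(q)=v$. ∎

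## 4. Following an alternating path

Call an ear *bad* if it joins an interior vertex of a link $vw$ to a vertex labelled neither $v$ nor $w$.

**Proposition 6.** *Let $J$ be a model in a poor bicritical graph $G$.*

(a) *$J$ has no even segment.*

(b) *If $y$ is an interior vertex of a link $P$, then $(P^\circ\cup F)-y+p$ is matchable for some $p\in V(J)-P^\circ$ with $\ell(p)\ne\ell(y)$.*

(c) *$J$ has no bad ear.*

*Proof.* Root each $T_u$ at a branch vertex. Let $M$ match each pivot to its child, match the interior of each link along the link, and match $F$ perfectly. Then $M$ misses exactly the roots.

Fix $v$. For a non-root $y$ labelled $v$, let $P(y)$ be the segment containing its $M$-edge. Let $I(y)$ be the even subpath that starts at $y$ with that edge and runs to the end of $P(y)$.

Take a non-root $y_0$ labelled $v$. Deleting $y_0$ and the root of $T_v$ leaves a graph with a perfect matching. Comparing this with $M$ gives an alternating path $Q$ from $y_0$ to another root. It starts with an $M$-edge and avoids the root of $T_v$.

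Let $y_{i+1}$ be the first vertex of $Q$ after $y_i$ in $V(J)-I(y_i)^\circ$. It is entered by an edge outside $M$. Stop at the first vertex $p=y_{k+1}$ not labelled $v$. Put
$$Z_i=I(y_i)^\circ\cup Q[y_i,y_{i+1}]^\circ .$$
As in Lemma 2, $Z_i$ becomes matchable on adding $y_{i+1}$ or either end of $I(y_i)$.

Let $P=P(y_k)$. If $P$ is even and $p\notin V(P)$, the matching of $Z_k+p$ extends to $(P^\circ\cup F)+p$, contrary to Lemma 4(b). Thus
$$P\text{ is a link, or }p\in P^\circ. \tag{$*$}$$

Let $j$ be least with $P(y_j)=\dots=P(y_k)$. Put $y=y_j$, and let $z$ be the other end of $I(y)$. The vertices $y_j,\dots,y_k$, followed by $p$ if it is on $P$, lie successively farther from $z$ along $P$. By $(*)$, it follows that $y\in P^\circ$.

**Claim: $j=0$.** Suppose not. Put $P'=P(y_{j-1})\ne P$ and $Z'=Z_{j-1}$. By Lemma 1, $Z'$ can be reduced to a fork on $P'$ whose tip is adjacent to $y$. The set $Z'$ is disjoint from $P$ and from $Q[y,p]-p$.

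Suppose $P$ is even, so that $p$ is a pivot on $P$. Reduce $Z'$, and call the tip $g$. Use the edge $gy$, switch $M$ along $Q[y,p]$, and match the interior vertices of $P$ beyond $p$ along $P$. This matches $(P^\circ\cup F)+g$ in the reduced graph, contrary to Lemma 4(b).

So $P$ is a link from $z$ to some $a\in T_w$. If $p\in P^\circ$, prolong $Q[y,p]$ along $P$ and replace $p$ by $a$. Put $Z=P^\circ\cup Q[y,p]^\circ$. Then $Z-y+p$ is matchable.

The path $Q$ reaches $y$ by an ear from a vertex $q$ of $P'$, and no vertex of $P'$ is labelled $w$. Shorten this ear to an edge. Apply Lemma 2 to $Z$, using $yq$ and the two parts of $P$ as legs. By Lemma 5, the resulting reductions use the terminal $p$ only if $\ell(p)=w$, and hence only if $p\notin Z'$.

These reductions use $q$ only as the other end of an edge at $y$. They therefore remain available if, instead of shortening the ear, we reduce $Z'$ to a fork and take its tip as $q$. Do this, and apply Lemma 5 again. It gives $\ell(q)=v$, so the fork is a triangle. Outcome (α) contradicts Lemma 4(a).

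In outcome (β), the link is $zxya$ and $x$ is adjacent to a vertex labelled $w$. Rotate $P'$ onto $y$. If $x$ becomes a pivot, this contradicts Lemma 3(a). Otherwise, by (R), $x$ and $z$ form a bar on a link $vb$ with $b\ne w$, contrary to Lemma 3(b). This proves the claim.

If $T_v$ had two branch vertices, we could take $y_0$ to be one of them. But $y_0=y\in P^\circ$. This proves (a).

For (b), take the given vertex as $y_0$. By the claim, the interior of $Q[y_0,p]$ lies in $P^\circ\cup F$. Prolong this path to the end of $P$ if $p\in P^\circ$, and switch $M$ along it.

For (c), suppose a bad ear joins $y\in P^\circ$ to $q$, where $P$ is the link $vw$ and $\ell(y)=v$. By (b), Lemma 2 applies to $P^\circ\cup F$, with the ear and the two parts of $P$ as legs. Lemma 5 gives $\ell(q)=v$, a contradiction. ∎

## 5. Proof of Theorem B

Suppose $G$ is poor. By Proposition 6 and lifting, *no model in any matching minor of $G$ has an even segment or a bad ear*. Take a model $J$ in $G$, and identify each $T_v$ with $v$.

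Let $P$ be a link of length at least three, if there is one. Otherwise $F\ne\emptyset$. An edge from $J$ to $F$ lies in a perfect matching of $G$, and comparing this with a perfect matching of $F$ gives an ear of length at least three. In that case let $P$ be this ear.

Let $v,w$ be the ends of $P$. Put $Z=P^\circ\cup F$ and $R=V(G)-Z$. Let $M$ be a perfect matching of $Z$ for which $P$ is alternating.

**Step 1. We may choose $P$ so that $J\cup P$ has an ear from some $y\in P^\circ$ to some $q\in R-\{v,w\}$.**

Call an edge of $M$ *reachable* if it lies on an alternating path that starts in $R-\{v,w\}$ and otherwise lies in $Z$. If some alternating $v$–$w$ path through $Z$ contains a reachable edge, take it as $P$. A path witnessing reachability, stopped when it first meets $P$, is the required ear.

Otherwise let $U\supseteq P^\circ$ be the set of ends of the unreachable edges. For any perfect matching $N$ of $G$, the components of $M\cup N$ are common edges, cycles in $Z$, and paths with both ends in $R$. Each cycle lies inside $U$ or avoids it. A $v$–$w$ path has its interior in $U$, and every other path avoids $U$. So exactly one edge of $N$ leaves $U+v$. This contradicts the tight cut lemma.

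**Step 2. $P$ is a link.**

Otherwise $R=V(H)$. By symmetry, $y$ is at even distance from $v$ on $P$. Comparing $M$ with a perfect matching of $G-v-y$ shows that $Z-y+p$ is matchable for some $p\in R-v$. Either outcome of Lemma 2 gives a strict extension of kind 4.

**Step 3. $H=K_4$ and $\Pi\hookrightarrow G$.**

The ear from Step 1 is not bad, so we may assume $\ell(q)=v$. Then $y'=q$ is interior to another link $P'$, say $vw'$. Considering the ear from this end gives $\ell(y)=v$.

Apply Proposition 6(b) and Lemmas 2 and 5 at $y$. Outcome (α) would be a bad ear at $y'$, so (β) holds. Lift it to $G$. We obtain a model with two disjoint ears whose union with it is central. One, $A$, joins $y$ to $y'$. The other, $B$, joins a vertex $x\in P[v,y]$ to a vertex $g$, where $\ell(x)=\ell(g)=w$. Choose the matching of $F$ so that both ears alternate.

Proposition 6(b) also gives an alternating path $Q'$ from $y'$ through $P'^\circ\cup F$ to a vertex not labelled $v$. This path avoids $B^\circ$. Otherwise, following it to its first meeting with $B$ and continuing along $B$ would give a bad ear from $P'$ to $x$ or $g$.

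We can therefore apply Lemmas 2 and 5 to $P'^\circ\cup A^\circ\cup Q'^\circ$ without disturbing $B$. Again (α) is impossible. After shortening paths, we have links $vxyw$ and $vx'y'w'$, and edges
$$yy',\quad xg,\quad x'g',\qquad\text{where }\ell(g)=w,\ \ell(g')=w'.$$

Move the link $vw'$ to $yy'x'g'$. No even segment can arise, so $v$ has degree three in $H$, say with neighbours $w,w',b$. Now $x$ lies on the link $vb$. Since $xg$ is not bad, the label of $g$ must have changed from $w$ to $v$ or $b$.

Outside the two old links, only vertices on the path from $w'$ to $g'$ can change label. So the link $w'w$ contains $w',g,g',w$ in this order. As before, $w'$ has degree three in $H$. The new label of $g$ is the third neighbour of $w'$, which must therefore be $b$.

Thus the only neighbours of $\{v,w'\}$ in $H$ are $w$ and $b$. Since $H$ is 3-connected, $H=K_4$. Moreover, the cycle
$$v\,x\,y\,w\,g'\,g\,w'\,y'\,x',$$
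its chords $xg,yy',x'g'$, and the edges $bv,bw,bw'$ form $\Pi$.

**Step 4. The final contradiction.**

Step 3 proves Theorem B whenever $H\ne K_4$, and in particular for $H=\Pi$. Since $G\ne\Pi$, it follows that $G$ has as a matching minor either $\Pi$ plus an edge or a strict extension of $\Pi$.

As $\Pi$ is cubic, such an extension adds a gadget $(u,p\mid u',q)$. By symmetry, $q\notin\{u,u'\}$. If $uu'\notin E(\Pi)$, the extension contains $\Pi+uu'$ as a matching minor. Otherwise it contains $\Pi$ with $uu'$ replaced by a path $ustu'$ and with $tq$ added. For a square, this is obtained by absorbing into $q$ the vertex attached to $p$.

In all cases, use vertex-transitivity to place $u$, or an end of the added edge, at the vertex $b$ of Step 3. Take the model of $K_4$ formed by the 9-cycle and the three edges at $b$. Every non-neighbour of $b$ is interior to a link not at $b$, so an edge from it to $b$ or $t$ is a bad ear. If $q$ is a neighbour of $b$, then $tq$ is a bad ear from the link $uu'$. This contradiction proves Theorem B. ∎

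## 6. Proof of Theorem A

Two routine verifications remain. The first is stated in [8] and sketched in [2].

**Lemma 7.** *A strict extension $K$ of a brick $H$ is a brick. This remains true without the non-adjacency conditions in kinds 2 and 3.*

*Proof.* Choose an edge $e$ of $K$ and a set $C$ of its cubic ends as follows.

| Extension | $e$ | $C$ |
|---|---|---|
| strict linear | the added edge | its inner ends |
| pseudolinear | $st$ | both ends |
| bilinear | $xu_0$ | both ends |
| bar, with $p\notin\{u,v\}$ by symmetry | the gadget edge to $q$ | its new end |
| square with $p\ne q$, and $u\ne q$ by symmetry | the side between the vertices attached to $u,q$ | both ends |
| square with $p=q$ | the side between the vertices attached to $u,v$ | both ends |

Bicontracting $C$ in $K-e$ gives a spanning supergraph $H'$ of $H$, hence a brick. Call the neighbours of $C$ in $K-e$ *outer*, and the other vertices outside $C$ *old*. In each case $K$ has minimum degree at least three, outer vertices that get identified are non-adjacent, and every outer vertex has an old neighbour.

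Thus $K$ arises from $H'$ by one or two splittings of a vertex into adjacent vertices of degree at least three, followed by subdividing the new edges and adding $e$. These standard operations preserve 3-connectivity.

Suppose $K$ is not bicritical. By Tutte's theorem and parity, $\operatorname{odd}(K-S)\ge|S|$ for some $S$ with $|S|\ge2$. By 3-connectivity, $|S|\ge3$.

Deleting $e$ preserves this inequality. So does bicontracting a vertex $c$ and replacing $S$ by the image of $S-c$: at most one odd component is lost, and only if $|S|$ decreases. Since $H'$ is bicritical, $S-C$ therefore maps to a single vertex of $H'$.

If that vertex is old, then $|S|=3$ and $C\subset S$ consists of two adjacent cubic vertices. Neither can have neighbours in three components of $K-S$, contrary to 3-connectivity. Otherwise $S$ contains no old vertex. The old vertices induce a connected graph, since $H'$ is 3-connected, and every outer vertex is attached to it. As $C$ is a clique, $K-S$ has at most two components, again a contradiction. ∎

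**Lemma 8.** *Suppose a minimal brick $G$ is a strict extension of $\Pi+e$, where $e\notin E(\Pi)$. Then there is a brick $G'\hookrightarrow G$ with $10\le|V(G')|<|V(G)|$ that has no spanning copy of $\Pi$.*

*Proof.* Let $e=st$. Let $c$ be the common neighbour of $s,t$, and let $d$ be its third neighbour. The other vertices form a hexagon $s_1t_1d_1s_2t_2d_2$, with $s_i,t_i,d_i$ adjacent to $s,t,d$, respectively. One automorphism of $\Pi+e$ swaps the indices 1 and 2, and another swaps $s$ and $t$.

Delete $tt_1$ and bicontract $t_1$, merging $s_1,d_1$ into a vertex $z$. Call the result $B$. Deleting $dz$ and bicontracting $d$ shows that $B$ is a strict linear extension of the prism plus an edge. So $B$ is a brick.

In each case below we make the same deletion and bicontraction in $G$. The result $G'$ has a spanning subgraph that is an extension of $B$, so it is a brick by Lemma 7. Note that only $s$ and $t$ can be bisplit, each at most once.

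*Bilinear or pseudolinear.* Assume $s$ is bisplit. By swapping indices, assume that the vertex $w$ of the definition is neither $t_1$ nor $d_1$. Then $G'$ has 12 vertices.

*Strict linear.* Suppose first that only $s$ is bisplit, with its inner vertex joined to $n$. By swapping indices, assume $n\notin\{t_1,d_2\}$. The cycles $zdd_2$ and $zd_2t_2s_2$ of $G'$ share only the edge $zd_2$, and $d_2$ is cubic. As $G'$ has 16 edges and $\Pi$ has girth five, $G'$ has no spanning $\Pi$.

If $t$ is also bisplit, assume that its part not incident with $e$ is adjacent to $t_1$ and to $n\in\{c,t_2\}$. After deleting the edge to $t_1$, bicontract this part too. This gives the graph $G'$ just considered.

*Gadget.* The extension deletes $e$, since otherwise $G-e$ is a brick. So its type is $(s,p\mid t,q)$. By symmetry among $s_1,s_2,t_1,t_2$, assume $t_1\notin\{p,q\}$. For a square, $G'$ has 12 vertices.

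For a bar, $G'$ has 17 edges. A spanning $\Pi$ omits two edges, which must meet all four cycles
$$zss_2,\qquad zdd_2,\qquad zscd,\qquad zd_2t_2s_2 .$$
These edges are therefore $\{zs,zd_2\}$ or $\{zs_2,zd\}$. Since $s$ has degree at least four, they are the first pair. Degrees then force $\{p,q\}=\{z,d_2\}$ in $G'$. If $p=z$, a 4-cycle through $s,s_2,z$ and a bar vertex remains. Hence $p=d_2$ and $q\in\{s_1,d_1\}$ in $G$. In this case swap the indices before forming $G'$. Then still $t_1\notin\{p,q\}$, and now $p\ne d_2$. ∎

*Proof of Theorem A.* As in [8], we use induction and a largest proper matching minor. Let $G$ be a minimal brick other than $K_4$, the prism and $\Pi$. By Lovász's theorem and the minimality of $G$, there is a minimal brick $H\ne\Pi$ with $H\hookrightarrow G$ and $|V(H)|<|V(G)|$. Choose one with as many vertices as possible.

Theorem B gives a strict extension $K\hookrightarrow G$ of $H$, and $K$ is a brick by Lemma 7. If $|V(K)|=|V(G)|$, then $K=G$ by minimality, and induction applied to $H$ finishes the proof.

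Suppose instead that $|V(K)|<|V(G)|$. By the choice of $H$, every brick $G'\hookrightarrow G$ with $|V(H)|<|V(G')|<|V(G)|$ has a spanning $\Pi$. In particular $K$ does, so $|V(H)|<10<|V(G)|$.

Now $\Pi$ is not a strict extension of a brick. It is cubic of girth five, which leaves only the double bisplit, and deleting an edge of $\Pi$ and bicontracting its ends gives a graph with a 2-vertex cut. Hence $K\ne\Pi$, and so $\Pi+e\hookrightarrow G$ for some $e\notin E(\Pi)$.

By Theorem B, some strict extension of $\Pi+e$ is a matching minor of $G$. It is a brick with more than ten vertices, so it spans $G$ and therefore equals $G$. Lemma 8 now contradicts the choice of $H$. ∎
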